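\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, bottom=2cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Fi}{Fi}
\DeclareMathOperator{\Suz}{Suz}
\DeclareMathOperator{\U}{U}
\renewcommand{\L}{\operatorname{L}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\TE}{{^2\mathrm{E}_6(2)}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\nrm}{\trianglelefteq}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
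\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title{Fusion Systems with a large extraspecial $3$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the corefree saturated $3$-fusion systems that have a large extraspecial subgroup of order at least $3^7$, with no further assumption on the underlying $3$-group. Each is realized by an almost simple group whose socle is of Lie type over $\GF(3)$ or is one of $\Fi_{22}$, $\TE$, $\Fi_{23}$, $\mathrm{B}$, $\Fi_{24}'$ and $\mathrm{M}$. Consequently, an exotic corefree system with a large extraspecial $3$-subgroup is supported on a group of order at most $3^7$.
\end{abstract}

\maketitle

\section{Introduction}

Conjugation in a finite group $G$ turns the subgroups of a Sylow $p$-subgroup $S$ into a category $\calF_S(G)$. \emph{Saturated fusion systems} axiomatize these categories, and those not of the form $\calF_S(G)$ are called \emph{exotic}. It is a central problem to explain where exotic systems can occur at odd primes \cite[Section III.7]{ako}. The interest lies in the \emph{corefree} systems, those with $O_p(\calF)=1$.

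Most work on this problem fixes $S$ in advance. For the Sylow subgroups of sporadic groups at odd primes, this approach began with Ruiz and Viruel \cite{rv} and was continued by van Beek \cite{vb} and others. Gautam \cite{g1,g2} completed it by showing that no exotic systems live on the Sylow $3$-subgroups of the Fischer groups, of $\TE$, of the Baby Monster $\mathrm B$ or of the Monster $\mathrm M$.

These six groups have a common feature. We say that a saturated fusion system $\calF$ on a $p$-group $S$ has a \emph{large extraspecial subgroup} $Q$ if
\[Q=O_p(N_\calF(Z(S))) \text{ is extraspecial and } C_S(Q)\le Q.\]
We show that at the prime $3$ this feature alone characterizes their fusion systems, together with those of the groups of Lie type over $\GF(3)$. Nothing is assumed about $S/Q$ or about the composition factors of $\Out_\calF(Q)$.

\begin{theorem}\label{thm:main}
Let $\calF$ be a saturated fusion system on a $3$-group, with a large extraspecial subgroup of order $3^{1+2n}$, where $n\ge3$. If $O_3(\calF)=1$, then $\calF$ is realized by an almost simple group $G$, and $F^*(G)$ is one of the following:
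\begin{enumerate}
\item $\L_{n+2}(3)$, $\U_{n+2}(3)$, $\mathrm S_{2n+2}(3)$ or $\O^\epsilon_{n+4}(3)$;
\item ${}^3\mathrm D_4(3)$, $\mathrm F_4(3)$, $\mathrm E_6(3)$, ${}^2\mathrm E_6(3)$, $\mathrm E_7(3)$ or $\mathrm E_8(3)$, with $n=4,7,10,10,16,28$ respectively;
\item $\Fi_{22}$, $\TE$, $\Fi_{23}$, $\mathrm B$, $\Fi_{24}'$ or $\mathrm M$, with $n=3,3,4,4,5,6$ respectively.
\end{enumerate}
\end{theorem}

All of these simple groups occur. We do not list the systems with $n\le2$, but we show that only finitely many of them can be exotic.

\begin{theorem}\label{thm:exotic}
Let $\calF$ be a saturated fusion system on a $3$-group $S$ with a large extraspecial subgroup. If $O_3(\calF)=1$ and $\calF$ is exotic, then $|S|\le3^7$.
\end{theorem}

On groups of order at most $3^7$, the corefree systems with $O^3(\calF)=\calF$ are known \cite{rv,ps}.

At the prime $2$, groups with a large extraspecial subgroup form a major case of the classification of finite simple groups, whose solution rests on work of Timmesfeld \cite{tim}. Theorem \ref{thm:main} is an analogue for $3$-fusion systems. Large subgroups at arbitrary primes are the subject of the program of Meierfrankenfeld, Stellmacher and Stroth \cite{mss}. In that program, several groups in Theorem \ref{thm:main}(3) have been recognized from the approximate shape of a $3$-centralizer or from a subgroup of Lie type \cite{pst,ppss}. Such arguments use centralizers of involutions, which a $3$-fusion system does not have. Henke and Salati \cite{hs} have begun to carry the program over to fusion systems, and our definition is the extraspecial case of theirs with $Q=O_p(N_\calF(Q))$. Fusion systems on $p$-groups with an extraspecial subgroup of index $p$ were treated by Moragues Moncho \cite{mm}.

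The proof runs as follows. In Section \ref{sec:nb} we single out certain conjugates of $Z(S)$, its \emph{neighbours}. Our study of $Q\cap Q^g$ there is modelled on \cite{tim}. Section \ref{sec:gen} contains the main new step, Theorem \ref{thm:gen}: a saturated subsystem that contains $N_\calF(Z(S))$ and fuses $Z(S)$ to its neighbours is all of $\calF$. This takes the place of a search for essential subgroups. Its proof starts from a maximal choice of local subgroup, as is usual in pushing up (cf.\ \cite{hen11}). In Section \ref{sec:aut} we determine the action on $Q/Z(Q)$, and in Section \ref{sec:id} we recover $\calF$ from that action.

We use the classification of finite simple groups in Lemma \ref{lm:linear}. For $\O_7(3)$, $\O_8^+(3)$ and the groups in Theorem \ref{thm:main}(3), we determine the isomorphism type of $S$ and then quote \cite{g1,g2}. Those results, and the one from \cite{vb} used for Theorem \ref{thm:exotic}, are computer-assisted. We make no computer calculations ourselves.

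Maps act on the right. Simple groups have their ATLAS names \cite{atlas}, and our terminology for fusion systems is that of \cite{ako}. Standard facts about simple groups, their multipliers and their $3$-local subgroups are taken from \cite{atlas,gls3}.

\section{Background}

\subsection{Group Theory}
Vector spaces are over $\GF(3)$ unless stated otherwise, and $k$ is an algebraic closure of $\GF(3)$.

\begin{lemma}[McLaughlin \cite{mcl}]\label{lm:mcl}
An irreducible subgroup of $\GL(V)$ generated by transvections is $\SL(V)$ or $\Sp(V)$.
\end{lemma}

\begin{lemma}\label{lm:split}
Let $G\le\Sp(V)$ with $O_3(G)=1$, and let $V_0\ne0$ be a totally isotropic submodule. Suppose that a $3$-element $1\ne a\in G$ centralizes $V_0$ and that $\dim[V_0^\perp/V_0,a]\le1$. Then $V$ has a nondegenerate submodule other than $0$ and $V$.
\end{lemma}
\begin{proof}
The group $K:=\gen{a^G}$ is faithful on the sum of its composition factors in $V$. Each conjugate of $a$ is nontrivial on exactly one factor, where it is a transvection. That factor is self-dual because $V$ is. By Lemma \ref{lm:mcl}, $K$ is the direct product of the symplectic groups of its nontrivial factors. The product $j$ of their central involutions lies in $Z(G)$ and centralizes $V_0$. Thus $[V,j]$ is as required.
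\end{proof}

\begin{lemma}\label{lm:ff}
Let $G$ be a finite group with $O_3(G)=1$ in which $T\in\Syl_3(G)$ lies in a unique maximal subgroup. Let $Y$ be a faithful module with $C_Y(T)\ne C_Y(G)$, and suppose that $|Y/C_Y(A)|\le|A|$ for some elementary abelian $1\ne A\le T$. Then $G=LT$, where $L=L_1\times\dots\times L_m\nrm G$ and the factors $L_i\cong\SL_2(3^a)$ are permuted transitively by $T$. Moreover, $Y=C_Y(L)\oplus\bigoplus_i[Y,L_i]$, and $[Y,L_i]$ is a natural module for $L_i$.
\end{lemma}
\begin{proof}
See \cite[Section 5]{bhs} or \cite[Appendix C]{mss}. The sum is direct because $Z(L_i)$ inverts a natural module.
\end{proof}

\begin{lemma}\label{lm:linear}
Let $G\le\GL(V)$ be generated by $3$-elements and contain an elementary abelian subgroup of order $3^m$, where $\dim V\le2m+2$. Let $K$ be a minimal noncentral normal subgroup of $G$, and suppose that $K$ is absolutely irreducible. Then $K$ is quasisimple or an extraspecial $2$-group, and the following hold.
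\begin{enumerate}
\item If $m\ge3$ and $K$ is not of Lie type in characteristic $3$, then $V$ is a self-dual $G$-module and $\dim V>m+2$.
\item If $G\le\Sp(V)$ and $\dim V=2m+2\ge6$, then $K=\Sp(V)$ or $(K,\dim V)$ is one of
\begin{gather*}
(2^{1+6}_-,8),\ (\U_5(2),10),\ (2.\Suz,12),\ (\SL_2(27),8),\ (\Sp_6(3),14),\\
(\SL_6(3),20),\ (\SU_6(3),20),\ (2.\O_{12}^+(3),32),\ (2.\mathrm E_7(3),56).
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Z(K)\le\{\pm1\}$, and $K/Z(K)$ is a chief factor of $G$. If $K$ is solvable, it is extraspecial of order $2^{1+2l}$. Then $m\le l$ and $2^l\le2m+2$, so $l\le3$ and both statements hold.

Otherwise $K$ is a product of $r$ components, and $V$ is a tensor product of $r$ modules of dimension $e\ge3$. As $G$ is generated by $3$-elements, $r\ne2$. Since $m\le re^2/4+r/3$ and $e^r\le2m+2$, we get $r=1$. Hence $m\le m_3(\Aut(K))$.

Suppose that $K$ is not of Lie type in characteristic $3$. We compare the $3$-ranks in \cite[Sections 4.10, 5.2 and 5.6]{gls3} with the degree bounds in \cite[Section 5.3]{kl} and the tables of \cite{hm}. If $m_3(\Aut(K))\ge3$, the pairs that survive are
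\begin{gather*}
(\Alt(9),7),\ (\Sp_6(2),7),\ (2.\Alt(9),8),\ (2.\Sp_6(2),8),\\
(2.\O_8^+(2),8),\ (\Alt(12),10),\ (\U_5(2),10),\ (2.\Suz,12),
\end{gather*}
with $m\le3,3,3,3,4,4,4,5$ respectively. The first six modules are orthogonal and the last two are symplectic. The form is $G$-invariant since $G$ is generated by $3$-elements. If $m_3(\Aut(K))=2$, the only symplectic modules of dimension $6$ are those for $2.\Alt(7)$ and $2.\mathrm J_2$, and these are not defined over $\GF(3)$.

It remains to prove (2) when $K$ is of Lie type over $\GF(3^f)$. As $V$ is defined over $\GF(3)$, Steinberg's tensor product theorem shows that $V\otimes k$ is the product of the $f$ Frobenius twists of one restricted module, of dimension $e$ say. Since $V$ is symplectic, so is this module, and $f$ is odd. Then $m\le fe(e+2)/8+2$, so $f>1$ forces $K=\SL_2(27)$.

Let $f=1$. Type $D_4$ has no irreducible symplectic module, so $|\Out(K)|$ is prime to $3$ and $m$ is at most the number of positive roots. By \cite{lub}, the symplectic modules within the resulting bound are those listed and the spin modules for $B_5$ and $B_6$. The latter would need $m=15$ and $m=31$, but the $3$-ranks are $11$ and $16$ \cite[Table 3.3.1]{gls3}.
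\end{proof}

Let $Q$ be extraspecial of exponent $3$, and let $H\le\Out(Q)=\GSp(Q/Z(Q))$. Recall that $H^2(H,Z(Q))$ acts regularly on the equivalence classes of extensions of $Q$ by $H$ with this outer action, compatibly with restriction. So two such extensions are equivalent as soon as they are equivalent over a subgroup of index prime to $3$.

\subsection{Fusion Systems}
Let $\calF$ be a saturated fusion system on a $3$-group $S$, and suppose that $Z:=Z(S)$ has order $3$ and that $N_\calF(Z)$ is constrained. Every subgroup $K\le S$ containing an $\calF$-conjugate of $Z$ is then subcentric. We work in the subcentric linking locality of $\calF$, which exists by \cite[Theorem A]{hen19}, building on \cite{che13}. Write $N(K)$ and $C(K)$ for the normalizer and centralizer of such a subgroup $K$ in the locality. We need the following properties.
\begin{itemize}
\item $N(K)$ is a finite group with $F^*(N(K))=O_3(N(K))$, and it induces $\Aut_\calF(K)$ on $K$. If $K$ is fully normalized, then $N_S(K)\in\Syl_3(N(K))$.
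\item The intersection of two such normalizers is a subgroup of each.
\item The $\calF$-morphisms $K\to S$ are the conjugation maps by elements $g$ of the locality. Such a $g$ conjugates $N(K_1)$ isomorphically onto $N(K_1^g)$ for every such subgroup $K_1\le K$.
\end{itemize}

\begin{theorem}[Gautam \cite{g1,g2}]\label{thm:gautam}
A corefree saturated fusion system on a Sylow $3$-subgroup of $\O_7(3)$, $\TE:3$, $\O_8^+(3)$, $\Fi_{23}$, $\Fi_{24}'$ or $\mathrm M$ is realized by an almost simple group. Its socle is $\O_7(3)$, $\Fi_{22}$ or $\TE$ in the first two cases, and $\O_8^+(3)$, $\Fi_{23}$ or $\mathrm B$ in the next two. In the last two cases it is $\Fi_{24}'$ and $\mathrm M$ respectively.
\end{theorem}

\section{Neighbours of the centre}\label{sec:nb}

From now on, $\calF$ is a fusion system on $S$ satisfying the hypotheses of Theorem \ref{thm:main}.

\begin{notation}
Set $Z:=Z(S)=\gen z$, $M:=N(Z)$, $Q:=O_3(M)$, $V:=Q/Z$ and $H:=M/Q$. Commutation makes $V$ a symplectic space of dimension $2n$, with $H\le\GSp(V)$ and $O_3(H)=1$. The image of $U\le Q$ in $V$ is $\ov U$.

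Set $\Delta:=Z^\calF$. For $X=\gen x\in\Delta$ let $Q_X:=O_3(N(X))$. When $X\ne Z$ is fixed, we write
\[O_1:=C_Q(X),\qquad O_2:=C_{Q_X}(Z),\qquad O:=O_1O_2,\qquad D:=Q\cap Q_X=O_1\cap O_2.\]
These subgroups are normal in $N_M(X)$. In particular, $[O_1,O_2]\le D$. Also $\Phi(D)\le Z\cap X=1$.
\end{notation}

\begin{lemma}\label{lm:sym}
Let $X\in\Delta$. Then $X\le Q$ if and only if $Z\le Q_X$.
\end{lemma}
\begin{proof}
By symmetry, it is enough to rule out $Z\le Q_X$ with $X\nleq Q$. In that case $O_2'=X$ and $Z(O_2)=ZX$. As $D\nrm O_2$ and $X\nleq D$, we get $D=Z$.

If $[X,q]=Z$ for some $q\in Q$, then $\gen{q,Q_X}$ induces $\SL_2(3)$ on $ZX$. Some element then swaps $Z$ and $X$, giving $X\le Q$. Hence $C_V(x)=\ov{O_1}$, and $O_2$ centralizes this space. So $O_2$ also centralizes $\ker(x-1)^2/\ker(x-1)$, which embeds in $C_V(x)$. Thus $x\in O_2'$ centralizes $\ker(x-1)^2$. This forces $[V,x]=0$, so $X\le Q$, a contradiction.
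\end{proof}

Distinct $X,X'\in\Delta$ are \emph{collinear} if $X'\le Q_X$. If $X$ is collinear with $Z$, we set $V_X:=\ov D$. We write $A_X$ for the image of $O_2$ in $H$, and $H_X$ for the stabilizer of $\ov X$ in $H$. Since $H_X$ is the image of $N_M(X)$, it normalizes $V_X$ and $A_X$.

\begin{lemma}\label{lm:line}
Let $X$ be collinear with $Z$. Set $Y:=ZX$ and $L:=\gen{Q,Q_X}$, and let $t$ be an involution in $L$.
\begin{enumerate}
\item $L$ and $O$ are normal in $N(Y)$, $[C(Y),L]\le O$, and $L/O\cong\SL_2(3)$ acts naturally on $Y$. The four subgroups of order $3$ in $Y$ are pairwise collinear members of $\Delta$.
\item $O/D=O_1/D\times O_2/D$. For $y\in Q\setminus O_1$, the map $b\mapsto[b,y]$ induces an isomorphism $O_2/D\to O_1/D$.
\item $t$ inverts $Y$ and $O/D$, and centralizes $D/Y$ and $N(Y)/O$.
\item $V_X=V_X^\perp$, and $A_X$ is elementary abelian of rank $n-1$. On the factors of the flag
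\[0<\ov X<V_X<\ov X^\perp<V,\]
$A_X$ acts trivially and $t$ acts as $-1,1,-1,1$. For $v\notin\ov X^\perp$, the map $a\mapsto[v,a]$ induces an isomorphism $A_X\to\ov X^\perp/V_X$. Dually, $A_X$ induces on $V_X$ all transvections with centre $\ov X$.
\item $Q$ has exponent $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lm:sym}, $L$ induces $\SL_2(3)$ on $Y$. We have $[C(Y),Q]\le O_1$ and $[C(Y),Q_X]\le O_2$. So $L$ and $O$ contain the corresponding subgroups for all four points of $Y$, and are normal in $N(Y)$. Also $L/O$ is a central extension of $\SL_2(3)$ generated by the conjugates of a subgroup of order $3$. Since $\SL_2(3)$ has trivial multiplier, (1) follows.

The group $L$ centralizes $D/Y$ and is $2$-transitive on the four points. Hence $O_2\cap O_2^y=D$, which gives (2). Now $Q$ acts quadratically on $O/D$, and the four-group in $\Alt(4)$ is trivial on any module on which the $3$-elements act quadratically. So the $2$-elements of $L$ centralize $C_{O/D}(t)=C_{O_1/D}(t)\times C_{O_2/D}(t)$. One of them swaps the two factors, so both are trivial. This proves (3).

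As $t$ inverts $Z$, both its eigenspaces on $V$ are totally isotropic of dimension $n$. By (3), its fixed space has dimension $\dim V_X$. So $\dim V_X=n$, and (4) follows from (2) and (3). Finally, cubing induces an $M$-equivariant homomorphism $V\to Z$, which vanishes on $C_V(t)+[V,A_X]=V$.
\end{proof}

We next consider $X\in\Delta$ with $X\nleq Q$. By Lemma \ref{lm:sym}, $D\cap Z=D\cap X=1$, so $D\le Z(O)$. We regard $Q$ as a Lie ring through the Baer correspondence $qq'=q+q'+\frac12[q,q']$. Then $M$ acts linearly on $Q$, and expressions such as $q(x-1)$ make sense.

\begin{definition}
We say that $X$ and $Z$ are \emph{polar} if
\[X\nleq Q,\qquad O_1=C_Q(D),\qquad Q(x-1)=D,\qquad [q,q(x-1)]\ne1\ \text{ for all } q\in Q\setminus O_1,\]
and the same holds with $Z$ and $X$ interchanged. We transport this relation to other commuting pairs in $\Delta$ by conjugation. Two members of $\Delta$ are \emph{neighbours} if they are collinear or polar.
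\end{definition}

For a polar pair, $q\mapsto[q,q(x-1)]$ is an anisotropic quadratic form on $Q/O_1$. Hence $|D|=3^d$ with $d\in\{1,2\}$.

\begin{lemma}\label{lm:pair}
Let $X\in\Delta$ with $X\nleq Q$. Suppose that $ZX$ lies in an elementary abelian subgroup $Y\le S$ which is normalized by $Q$ and $Q_X$, and centralized by $C_Q(Y\cap Q)$ and $C_{Q_X}(Y\cap Q_X)$. If $O_1$ or $O_2$ is nonabelian, then either $X$ and $Z$ are polar, or some member of $\Delta$ is collinear with both.
\end{lemma}
\begin{proof}
We may assume that $O_2'=X$ and that $D$ contains no member of $\Delta$. Suppose that $e=q(x-1)$ lies in $D$ and commutes with $q\in Q$. Then $x^q=xe^{-1}\in Q_X$. If $e\ne1$, then $X$ and $X^q$ are collinear, and $\gen e\in\Delta$ by Lemma \ref{lm:line}. So
\begin{equation}\label{eq:aniso}
q(x-1)\in D\ \text{ and }\ [q,q(x-1)]=1\quad\Longrightarrow\quad q\in O_1.
\end{equation}

Since $C_Q(Y\cap Q)$ and $Y\cap Q$ lie in $O_1$, we have $\ov{O_1}^\perp\le\ov{O_1}$. Dualizing $[O_1,O_2]\le D$ gives $[\ov D^\perp,O_2]\le\ov{O_1}^\perp$. So $O_2$ centralizes the factors of the chain $C_Q(D)\ge O_1\ge D\ge0$. As $x\in O_2'$, it follows that $C_Q(D)(x-1)\le D$. Then $C_Q(D)=O_1$ by \eqref{eq:aniso}.

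Now $O_2$ centralizes $D$, and so centralizes its dual $Q/O_1$. The same argument gives $Q(x-1)\le D$, with equality because $|Q:O_1|=|D|$. The last condition in the definition is \eqref{eq:aniso}. Finally, $O_1=C_Q(D)$ is nonabelian because $d\le2<n$, so we may interchange $Z$ and $X$.
\end{proof}

\begin{lemma}\label{lm:polar}
Let $X$ and $Z$ be polar. Set $Y:=ZDX$, $L:=\gen{Q,Q_X}$ and $\widehat O_i:=O_iY/Y$. For $q\in Q$, let $\sigma_q\colon\widehat O_2\to\widehat O_1$ be induced by $b\mapsto[b,q]$.
\begin{enumerate}
\item $O/Y=\widehat O_1\times\widehat O_2$ and $[O_1,O_2]=D$. If $q\notin O_1$, then $\sigma_q$ is an isomorphism.
\item $L$ induces $\Omega_3(3)$ or $\Omega_4^-(3)$ on $Y$, for a quadratic form determined by $X$ and the action of $Q$. The groups $Q$ and $Q_X$ induce the unipotent radicals at the singular points $Z$ and $X$.
\item $L$ induces $\SL_2(3^d)$ on $O/Y$, which is a direct sum of natural modules. The field $\GF(3^d)$ acts on $\widehat O_1$ by the maps $\sigma_q^{-1}\sigma_{q'}$. Some element of $C_L(Y)$ inverts $O/Y$.
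\end{enumerate}
\end{lemma}
\begin{proof}
An element of $O_1Y\cap O_2Y$ has commutators with $O_1$ in $Z\cap D=1$, so it lies in $Y$. Thus $O/Y=\widehat O_1\times\widehat O_2$. Commutation gives nondegenerate forms $\omega_1z$ on $\widehat O_1$ and $\omega_2x$ on $\widehat O_2$.

Write $Y$ additively. For $e=q(x-1)$ and $e'\in D$, define $\beta(e,e')z:=[q,e']$. This form on $D$ is symmetric and anisotropic, and
\[x^q=x-e+\tfrac12\beta(e,e)z,\qquad (e')^q=e'-\beta(e,e')z.\]
So $Q$ induces the unipotent radical at $Z$ for the form $\lambda x+e'+\mu z\mapsto\beta(e',e')-2\lambda\mu$.

Write $\sigma_e:=\sigma_q$. For $a\in O_1$ and $b,b'\in O_2$, conjugate $[a,b]$ and $[b,b']$ by $q$ and compare the coefficients of $z$. This gives
\[\omega_1(a,b\sigma_e)=-\beta(e,[a,b]),\qquad \omega_1(b\sigma_e,b'\sigma_e)=\tfrac12\beta(e,e)\,\omega_2(b,b').\]
These identities prove (1).

Interchanging $Z$ and $X$ gives a form $\beta'$ on $D$ and maps $\sigma'_{e'}\colon\widehat O_1\to\widehat O_2$. If $\beta(e,\cdot)=\beta'(e',\cdot)$, the first identity and its counterpart show that $\sigma_e$ and $\sigma'_{e'}$ are adjoint. The second then gives $\sigma_e\sigma'_{e'}=\frac12\beta(e,e)$ and $\sigma'_{e'}\sigma_e=\frac12\beta'(e',e')$. These scalars must be equal. So $\beta$ and $\beta'$ have the same dual form, whence $\beta=\beta'$ and (2) holds.

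Polarizing gives $\sigma_e\sigma'_{e'}+\sigma_{e'}\sigma'_e=\beta(e,e')$. If $d=2$ and $e,e'$ is an orthogonal basis of $D$, it follows that $(\sigma_e^{-1}\sigma_{e'})^2=-1$. So, identifying $\widehat O_2$ with $\widehat O_1$ through $\sigma_e$, we see that $Q$ and $Q_X$ act as the two unitriangular subgroups of $\SL_2(3^d)$. An element inducing $-1$ centralizes $O'=Y$.
\end{proof}

\section{Generation of the Fusion System}\label{sec:gen}

This section is devoted to the following result.

\begin{theorem}\label{thm:gen}
Let $\calF_0$ be a saturated subsystem of $\calF$ on $S$ containing $N_\calF(Z)$. If $\Delta_0:=Z^{\calF_0}$ contains every neighbour of $Z$, then $\calF_0=\calF$.
\end{theorem}

For $X\in\Delta_0$, there is a morphism $C_S(X)\to S$ in $\calF_0$ taking $X$ to $Z$. This has two consequences. First, $\Delta_0$ contains the neighbours of each of its members. Second, if $X\in\Delta_0$ and $X\le Z(P)$, then an $\calF$-morphism $\varphi\colon P\to S$ lies in $\calF_0$ if and only if $X\varphi\in\Delta_0$.

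Assume that $\calF_0\ne\calF$. By Alperin--Goldschmidt, some fully normalized subgroup $K$ containing a member of $\Delta$ satisfies $Z^{N(K)}\nsubseteq\Delta_0$. Choose $K$ with $T:=N_S(K)$ of maximal order. Then choose $N\le N(K)$ minimal subject to $T\le N$ and $Z^N\nsubseteq\Delta_0$. Set
\[E:=O_3(N),\quad Y:=\gen{Z^N}\le\Omega_1(Z(E)),\quad R:=Q\cap T,\quad U:=Q\cap E,\quad W:=Q\cap Y.\]
A star denotes the image in $\GL(Y)$.

The set $N_0:=\{g\in N\mid Z^g\in\Delta_0\}$ consists of the elements inducing $\calF_0$-automorphisms of $E$. By minimality of $N$, it is the unique maximal subgroup of $N$ containing $T$. It contains the normalizer in $N$ of every member of $\Delta_0$ in $Y$. In particular $C_N(Y)\le N_0$, and the Frattini Argument gives $C_T(Y)=E$. Also $O_3(N^*)=1$, since $Y=\gen{Z^N}$.

\begin{lemma}\label{lm:max}
If $Z\le K_1\le E$ and $K_1\nrm N$, then $N_S(K_1)=T$, and so $N_Q(K_1)=R$. Moreover, $R\nleq E$.
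\end{lemma}
\begin{proof}
Suppose that $N_S(K_1)>T$, and take $\varphi\colon N_S(K_1)\to S$ with $K_1\varphi$ fully normalized. By maximality of $T$, the automizers of $K_1\varphi$ and of all essential subgroups of order greater than $|T|$ lie in $\calF_0$. So $\varphi$ lies in $\calF_0$, and hence so does $\Aut_\calF(K_1)$. This contradicts $N\ne N_0$.

Since $Y\ne Z=C_S(Q)$, we have $Q\nleq E$. Hence $R=N_Q(E)\nleq E$.
\end{proof}

\begin{lemma}\label{lm:block}
Suppose that $Q\nleq T$. Then $Y$ is a natural module for a normal subgroup $L\cong\SL_2(3^a)$ of $N^*$. Moreover, $R^*\in\Syl_3(L)$, $W=C_Y(R)$ and $[E,O^3(N)]\le Y$.
\end{lemma}
\begin{proof}
We have $T<S$, so Lemma \ref{lm:max} shows that the Thompson subgroup $J(T)$ is not contained in $E$. Thus Lemma \ref{lm:ff} applies to $N^*$, and we use its notation. Set $P:=T^*\cap L$ and $Y_i:=[Y,L_i]$. Write $z=z_0z_1\cdots z_m$ with $1\ne z_i\in Y_i$ for $i\ge1$ and $C_Y(L)=\gen{z_0}$. The group $N_0^*\cap L$ is a proper $T$-invariant overgroup of $N_L(P)$ in $L$, so it equals $N_L(P)$.

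Since $[Y,R,R]\le Z$, no element of $R$ moves some $Y_i$ or acts on it with a nontrivial field automorphism. So $R^*\le P$. Being nontrivial and $T$-invariant, $R^*$ projects nontrivially to every $L_i$. Hence $C_Y(R)=C_Y(P)$.

\emph{Step 1: $W\le C_Y(R)$.} Otherwise $[w,R]=Z$ for some $w\in W$. As every $z_i$ with $i\ge1$ is nontrivial, $C_P(w)=1$. So $C_R(W)=U$, that is, $\ov W+\ov R^\perp=\ov U^\perp$. On the other hand, $R=N_Q(E)$ says that $\ov R/\ov U=C_{V/\ov U}(E)$, that is, $[\ov U^\perp,E]=\ov R^\perp$. Nakayama's Lemma gives $\ov U^\perp=\ov W$. Then $\ov R^\perp=[\ov W,E]=0$, contrary to $Q\nleq T$.

Fix $q\in N_Q(T)\setminus T$, and note that $[T,q]\le R$.

\emph{Step 2: $Y^q\nleq E$.} Choose $g\in N$ with $P\cap P^g=1$. Then $R^g\nleq N_0$, so $N=\gen{T,R^g}$. As $[E,R^g]\le U^g$, the group $U\gen{(U^g)^T}$ is normal in $N$. By Lemma \ref{lm:max}, $q$ does not normalize it. So, replacing $g$ by an element of $gT$, we find $e\in U^g$ with $r:=[e,q]\in R\setminus U$.

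Suppose that $Y^q\le E$. For $y\in Y$, set $w:=[y,q]\in U$. Expanding $1=[y^q,e^q]=[yw,er]$ gives
\[[y,r]\,[w,r]\,[w,e]=1,\]
with all three factors in $Y$. Using $q^{-1}$ in place of $q$ inverts $w$ and $r$ modulo $Z$. This inverts the outer factors and leaves the middle one unchanged. So $[w,r]=1$, and
\[[y,r]=[w,e]^{-1}\in[Y,P]\cap U^g\le[Y,P]\cap C_Y(P^g)=1\]
by Step 1. Thus $r\in C_T(Y)=E$, a contradiction.

\emph{Step 3.} By Step 2, some $w=[y,q]$ with $y\in Y$ lies in $R\setminus U$. For every $e\in E$, the relation $[yw,e[e,q]]=1$ shows that $[w,e]\in Y$. So $C_N(E/Y)$ contains $w^g\notin N_0$. Hence $N=C_N(E/Y)T$ and $[E,O^3(N)]\le Y$.

Step 2 also applies to $q^{-1}$. So $(Y^{q^{-1}})^*$ is a nontrivial $T$-invariant subgroup of $P$, and its fixed space has index $|P|$ in $Y$. Conjugating by $q$ gives $|Y^q:C_{Y^q}(Y)|=|P|$. Since $Y^q\le YR$, we get $R^*=P$. Now $W\ge[Y,R]Z=C_Y(P)$, so $W=C_Y(R)$.

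Finally, suppose that $z\ne z_1$. The central involution of $L_1$ takes $Z$ to a different subgroup of $W$, which is collinear with $Z$. By Lemma \ref{lm:line}, $\gen{zz_1^{-1}}$ is a neighbour of $Z$. It is centralized by $L_1$, so $L_1\le N_0^*$, a contradiction. Therefore $Y=Y_1$.
\end{proof}

\begin{lemma}\label{lm:QinT}
We have $Q\le T$.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma \ref{lm:block}. A $2$-element $t\in N$ that inverts $Y$ centralizes $R/U$ and $U/W$. So $R=WC_R(t)$. As $t$ inverts $Z$, the group $C_R(t)$ is abelian. Hence $R$ is abelian and $U\le Z(YR)$. Also $YU\nrm N$, so $N_Q(YU)=R$.

Let $x\in Y\setminus W$. The group $C_Q(x)$ is $E$-invariant, and $N_{C_Q(x)}(E)=C_R(x)=U$. So $C_Q(x)=U$, and $\ov U$ has codimension at most $1$ in $C_V(x)$. Some $r\in R$ satisfies $[x,r]=z$, and therefore $C_V(x)=\ov{U\gen r}\le\ov R$. This space is totally isotropic, so $\ov U\le C_V(x)^\perp=[V,x]$.

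Let $v\in Q$ with $[x,v]\in U$. As $Y$ is abelian and centralizes $U$, the image of $[v,y]$ in $V$ is fixed by $x$ for all $y\in Y$. So $Y^v\le YR$. Since $Y^v$ centralizes $x^v\in xU$, we get $Y^v\le C_{YR}(x)=YU$. Thus $v\in N_Q(YU)=R$ and $[x,v]\in W$. Together with $\ov U\le[V,x]$, this shows that $U=W$.

Hence $\dim C_V(x)=a$ and $\dim\ov R=2a-1$. As $x$ has order $3$ and $\ov R$ is totally isotropic,
\[4a-2\le2n\le3a.\]
So $a=2$, $n=3$ and $\ov R=\ov R^\perp$.

We have $C_V(Y)=\ov W$ and $C_{V/\ov W}(Y)=\ov R/\ov W$. Dually, $[V,Y]=\ov W^\perp$ and $[\ov W^\perp,Y]=\ov R$. Also $[\ov R,Y]=\ov W$, which has dimension $1$. So for $v\in V\setminus\ov W^\perp$,
\[\tau(y_1,y_2,y_3):=v(y_1-1)(y_2-1)(y_3-1)\in\ov W\]
is a nonzero symmetric trilinear form on $Y/W$.

Identify $Y/W$, $R/W$ and $W$ with $\GF(9)$ so that commutation is multiplication, and let $\ell\colon W\to\ov W$ be the projection. For $u\in C_Q(W)$, the map $\phi\colon y\mapsto[y,u]W$ satisfies $y\phi(y')=y'\phi(y)$, because $Y^u$ is abelian. So $\phi$ is multiplication by a scalar. It follows that $\tau(y_1,y_2,y_3)=\ell(\mu(y_1)y_2y_3)$ for some function $\mu$. Symmetry forces $\mu(y)=cy$ with $c\ne0$. Then $\tau(y,y,y)=\ell(cy^3)\ne0$ for some $y$, contradicting $(y-1)^3=0$.
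\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Lemma \ref{lm:QinT}, $Q\le N$. As $C_Y(Q)=Z$, the $N$-module $Y$ is irreducible. Since $Z^N\nsubseteq\Delta_0$, we have $Y\nleq Q$.

From $[V,Y]\le\ov W$ we get $[C_Q(W),Y]\le Z$. Suppose that $C_Q(W)^*\ne1$. Its normal closure in $N^*$ is generated by transvections, so its irreducible constituents on $Y$ are pairwise nonisomorphic. One of them contains $Z=C_Y(Q)$, and so there is only one. By Lemma \ref{lm:mcl}, this normal closure is $\SL(Y)$ or $\Sp(Y)$. As $Q^*$ is an abelian normal $3$-subgroup of the stabilizer of $Z$, it follows that $[Y,Q]\le Z$. But then $Y\le Q$. Hence $C_Q(W)$ centralizes $Y$.

Let $X\in Z^N\setminus\Delta_0$. By Lemma \ref{lm:pair}, $C_Q(X)$ is abelian. It contains $C_Q(W)$, so $|W|=3^{n+1}$ and $C_Q(X)=W$. For $g\in N\setminus N_0$, every $3$-element of $N_0^g$ centralizes some $Z^{hg}$ with $h\in N_0$. Therefore
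\begin{equation}\label{eq:semireg}
Q\cap N_0^g=W\quad\text{for all } g\in N\setminus N_0.
\end{equation}

Choose $N_1\le N$ minimal subject to $Q\le N_1\nleq N_0$. By \eqref{eq:semireg}, $N_1=\gen{Q,Q^g}$ for $g\in N_1\setminus N_0$. So $Y_1:=\gen{Z^{N_1}}\le WW^g$ has dimension at most $2n+2$. Let $G$, $G_0$ and $Q_1$ be the images of $N_1$, $N_1\cap N_0$ and $Q$ in $\GL(Y_1)$. Then $Q_1$ is elementary abelian of rank $n$, and $G_0$ is the unique maximal subgroup of $G$ containing it. As $C_{Y_1}(Q_1)=Z$, the group $G$ is absolutely irreducible. If $Y_1$ is self-dual, then $[Y_1,Q]\le W$ is a hyperplane of $Y_1$. So
\begin{equation}\label{eq:selfdual}
Y_1\text{ self-dual}\quad\Longrightarrow\quad\dim Y_1\le n+2.
\end{equation}

Every normal subgroup of $G$ is homogeneous on $Y_1\otimes k$. Indeed, $Q_1$ is transitive on the homogeneous components. If some $u\in Q_1$ moved one, then $Y_1$ would be a free $\gen u$-module. Since $(u-1)^2$ has rank at most $1$, this would give $\dim Y_1=3$, which is impossible as $n\ge3$.

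Every normal subgroup of $G$ inside $G_0$ is a nilpotent $3'$-group. Indeed, by the Frattini Argument, each of its $Q_1$-invariant Sylow subgroups is normal in $G$, and $O_3(G)=1$.

Let $K_1$ be a minimal noncentral normal subgroup of $G$. If $K_1\nleq G_0$, then $G=K_1Q_1$. As $K_1$ is homogeneous and $G/K_1$ is a $3$-group, $K_1$ is absolutely irreducible. If $K_1\le G_0$, then $K_1$ is extraspecial of order $2^{1+2l}$, since abelian normal subgroups are scalar. In this case $G\ne C_G(K_1)Q_1$, so $C_G(K_1)\le G_0$ is a $3'$-group. Thus $n\le l$ and $2^l\le\dim Y_1\le2n+2$. So $n=l=3$, and again $K_1$ is absolutely irreducible.

By Lemma \ref{lm:linear}(1) and \eqref{eq:selfdual}, $K_1$ is quasisimple of Lie type over some $\GF(3^f)$. Suppose that its Lie rank is $1$. Then $Y_1\otimes k$ is the tensor product of $f$ twists of a self-dual module. For type $A_1$ we have $\dim Y_1\ge2^f$ and $3\le n\le f$. For types ${}^2A_2$ and ${}^2G_2$ we have $\dim Y_1\ge7^f$ and $n\le2f$. Both contradict \eqref{eq:selfdual}.

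So the Lie rank is at least $2$. A Sylow $3$-subgroup of $G$ containing $Q_1$ fixes $Z$ and normalizes $Q_1$. Let $T_1$ be its intersection with $K_1$. Then $Z=C_{Y_1}(T_1)$ is the highest weight space, so $G_0\cap K_1$ is a proper parabolic subgroup containing $N_{K_1}(T_1)$. Let $s\notin G_0$ represent a simple reflection. As the rank is at least $2$, we have $Z(T_1)\le T_1^s\le G_0^s$. Since $\Out(K_1)$ has $3$-rank at most $2$, $Q_1\cap T_1$ is a nontrivial normal subgroup of $T_1$. So $Q_1\cap G_0^s\ne1$, which contradicts \eqref{eq:semireg}.
\end{proof}

Taking $\calF_0=N_\calF(Z)$ in Theorem \ref{thm:gen}, we see that $Z$ has a neighbour.

\section{The Automizer of $Q$}\label{sec:aut}

Table \ref{tbl} lists the linear groups we shall meet. In each row, $H_0$ is a normal subgroup of the outer automizer of the large extraspecial subgroup of $G_0$. In the orthogonal row, $n\ge5$ or $(n,\epsilon)=(4,-)$.

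\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$G_0$ & $n$ & $H_0$ & $V$\\ \hline
$\mathrm S_{2n+2}(3)$ & $n$ & $\Sp_{2n}(3)$ & natural\\
$\U_{n+2}(3)$ & $n$ & $\SU_n(3)$ & natural\\ \hline
$\L_{n+2}(3)$ & $n$ & $\SL_n(3)$ & natural $\oplus$ dual\\
$\O^\epsilon_{n+4}(3)$ & $n$ & $\SL_2(3)\circ\Omega_n^\epsilon(3)$ & natural $\otimes$ natural\\
${}^3\mathrm D_4(3)$ & $4$ & $\SL_2(27)$ & twisted tensor cube\\
$\mathrm F_4(3)$ & $7$ & $\Sp_6(3)$ & third fundamental\\
$\mathrm E_6(3)$, ${}^2\mathrm E_6(3)$ & $10$ & $\SL_6(3)$, $\SU_6(3)$ & exterior cube\\
$\mathrm E_7(3)$ & $16$ & $2.\O_{12}^+(3)$ & half-spin\\
$\mathrm E_8(3)$ & $28$ & $2.\mathrm E_7(3)$ & minimal\\
$\Fi_{24}'$ & $5$ & $\U_5(2)$ & minimal\\
$\mathrm M$ & $6$ & $2.\Suz$ & minimal
\end{tabular}
\medskip
\caption{The groups $H_0\le\Sp(V)$.}\label{tbl}
\end{table}

\subsection{Polar neighbours}

\begin{proposition}\label{prp:polar}
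Let $X$ and $Z$ be polar. Let $B$ be the image of $O_2$ in $H$, and set $H_0:=\gen{B^H}$. Then $H_0=\Sp(V)$ if $d=1$, and $H_0=\SU_n(3)$ if $d=2$. In both cases, $B$ is the unipotent radical of the stabilizer of the isotropic point $\ov D$, and $Q$ has exponent $3$.
\end{proposition}
\begin{proof}
The group $B$ is extraspecial of order $3^{1+2(n-d)}$, and its centre is generated by the image of $x$. By Lemma \ref{lm:polar}(1), $[v,B]$ covers $\ov D^\perp/\ov D$ for all $v\notin\ov D^\perp$. Dually, $[v,B]=\ov D$ for all $v\in\ov D^\perp\setminus\ov D$. So $C_V(B)=\ov D$, and every $B$-submodule is comparable under inclusion with both $\ov D$ and $\ov D^\perp$. In particular, $V$ is indecomposable.

Since $O_3(H_0)=1$, the element $x$ is nontrivial on some composition factor $V_1/V_2$ for $H_0$. Then $V_1>\ov D^\perp$ and $V_2<\ov D$. If $V$ is reducible, it follows that $d=2$ and that $H_0$ fixes a $1$-space $V_0\le\ov D$. Lemma \ref{lm:split} then contradicts indecomposability. So $V$ is irreducible. Hence the cubing map $V\to Z$ is trivial, and $\ov D$ is not perpendicular to all its conjugates. If $d=1$, then $H_0$ contains two opposite unipotent radicals, and so $H_0=\Sp(V)$.

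Let $d=2$, and suppose first that $V$ is not absolutely irreducible. As $\dim[V,x]=2$, we have $\End_{H_0}(V)=\GF(9)$. So $H_0$ lies in $\Sp_n(9)$ or $\SU_n(3)$. The group $B$ covers the Frattini quotient of the unipotent radical at $\ov D$, and so equals this radical. Its order rules out $\Sp_n(9)$, and as before $H_0=\SU_n(3)$.

Suppose now that $V$ is absolutely irreducible, and let $K$ be a minimal noncentral normal subgroup of $H_0$. Being quadratic, $x$ fixes each homogeneous component of $V\otimes k$ for $K$. It is nontrivial on at most two, and these are fixed by $B$. The sum of the others is $B$-invariant and meets $C_V(B)\otimes k$ trivially, so it is zero. The same holds for each conjugate of $B$, and so $K$ is homogeneous.

If $K$ were not absolutely irreducible, $H_0$ would preserve a tensor product of a symplectic space and an orthogonal space of dimension at least $3$. Unipotent orthogonal maps have commutator spaces of even dimension, so this would give $\dim[V,x]\ge3$. Thus Lemma \ref{lm:linear}(2) applies with $m=n-1$.

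The order $|B|=3^{2n-3}$ is too large unless $K$ is $\Sp(V)$, $2.\O_{12}^+(3)$ or $2.\mathrm E_7(3)$. In the last two groups, long root elements have commutator spaces of dimension $8$ and $12$. These are the least values for nontrivial unipotent elements, so $K=\Sp(V)$.

Let $P$ be the unipotent radical of the stabilizer of $\ov D$ in $K$. Its preimage in $M$ normalizes $Y=C_{QX}(O_1)$, and hence $C(Y)$. By Lemma \ref{lm:polar}(3), some element of $C(Y)$ inverts $P/\Phi(P)$. So $C(Y)$ covers $P$, and $P$ normalizes $B$. But $[B,P]=Z(P)$ has order $27$ and centralizes $B$, whereas $|Z(B)|=3$.
\end{proof}

\subsection{Collinear neighbours}
Let $X$ be collinear with $Z$, set $A:=A_X$, and let $t$ be as in Lemma \ref{lm:line}. Write $V^\pm$ for the eigenspaces of $t$. For $a\in A$, set $\xi_a:=a-a^{-1}\in\End(V)$. This map is skew-adjoint and sends $V^\pm$ into $V^\mp$, and $a=1-\xi_a-\xi_a^2$. For $v\notin\ov X^\perp$, define
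\[f_X(a,b,c):=\bigl(v(a-1)(b-1)(c-1),v\bigr).\]
This symmetric trilinear form on $A$ does not depend on $v$, and $f_X(a,a,a)=0$.

If $f_X=0$ and $v\in V^+\setminus\ov X^\perp$, then $v\xi_a\xi_b\in V^+\cap C_{V_X}(A)=0$. Since $v$ and $V_X$ generate $V$ as an $A$-module, we see that $f_X=0$ if and only if $A$ is quadratic on $V$.

\begin{lemma}\label{lm:sub}
The following hold.
\begin{enumerate}
\item An $A$-submodule not contained in $\ov X^\perp$ covers $V/V_X$. An $A$-submodule not containing $\ov X$ meets $V_X$ trivially. The same holds over $k$.
\item $C_V(A)\le V^-$, and any two $A$-invariant complements to $V_X$ meet nontrivially.
\item If $V\otimes k$ is a decomposable $A$-module, then $f_X=0$, and $V\otimes k$ is the sum of two indecomposable modules, isomorphic to $V_X\otimes k$ and to its dual. These are not isomorphic. In particular, $V$ has no nondegenerate $A$-submodule other than $0$ and $V$.
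\item $H_X$ contains a Sylow $3$-subgroup of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma \ref{lm:line}(4). So does $C_V(A)\cap V^+\le C_{V_X}(A)\cap V^+=0$, which gives $C_V(A)\le V^-$. An invariant complement to $V_X$ meets $\ov X^\perp$ in an $(n-1)$-space inside $C_V(A)$. As $2(n-1)>n$, we get (2).

For (3), note that $C_V(A)\le C_V(A)^\perp=[V,A]$, so no nonzero direct summand is centralized by $A$. In a proper decomposition, some summand does not contain $\ov X$. By (1), it meets $V_X$ trivially. It is therefore not inside $\ov X^\perp$, so it is a complement to $V_X$. The module $V_X$ is quadratic, with socle of dimension $1$ and head of dimension $n-1$. Now (3) follows from the Krull--Schmidt Theorem.

Suppose that (4) fails, and let $T\in\Syl_3(H_X)$. Some $3$-element of $N_H(T)$ moves $\ov X$. So there are distinct conjugates $\ov X=\ov{X_1},\ov{X_2},\ov{X_3}$ with $A_{X_i}\le T\le H_{X_j}$ for all $i,j$. For $i\ne j$, we have $\ov{X_i}\nleq V_{X_j}$, because $C_{V_{X_j}}(T)=\ov{X_j}$. By (1), the spaces $V_{X_i}$ are pairwise complementary. This contradicts (2).
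\end{proof}

\begin{proposition}\label{prp:col}
Suppose that $Z$ has a collinear neighbour, and let $H_0$ be generated by the groups $A_X$, for all $X$ collinear with $Z$. Then one of the following holds:
\begin{enumerate}
\item $n=3$ and $f_X\ne0$ for some $X$;
\item $n=4$ and $H_0$ normalizes a subgroup $2^{1+6}_-$ of $\Sp(V)$;
\item $H_0$ is in Table \ref{tbl}, below the first two rows, and the set of triples $(\ov X,V_X,A_X)$ is determined by the subgroup $H_0$ of $\Sp(V)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $H_0\nrm H$, so $O_3(H_0)=1$.

\emph{Step 1: $V_0:=C_V(H_0)=0$.} We have $V_0\le V^-$. Also $\ov X\nleq V_0$, since $A$ is not normal in $H_0$. Suppose that $0\ne w\in V_0$. Take $v\in V^+\setminus\ov X^\perp$ and $1\ne a\in A$ with $v\xi_a\in w+\ov X$. The space $V^-$ is spanned by $\ov X$ and the vectors $v\xi_b$, and $v\xi_b\xi_a=v\xi_a\xi_b=0$. So $[V,a]\le\gen w+\ov X$. Now Lemma \ref{lm:split} contradicts Lemma \ref{lm:sub}(3).

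\emph{Step 2: the reducible case.} Let $W\ne V$ be an irreducible $H_0$-submodule. It is totally isotropic by Lemma \ref{lm:sub}(3). By Step 1, some $A=A_X$ acts nontrivially on $W$. So $W\nleq\ov X^\perp$ or $\ov X\le W$. In the first case $W$ is a complement to $V_X$.

In the second case we claim that $W=V_X$. Here $W\le\ov X^\perp$, and $W$ is $t$-invariant. The normal subgroup $C_{H_0}(W)$ of $H_0$ normalizes $A$, so $C_A(W)=1$. If $a\in A$ centralizes $W\cap V_X$, then $W\xi_a\le C_{V_X}(A)=\ov X$. As $W\cap V^+\le V_X$, we get $W\xi_a=(W\cap V^-)\xi_a\le V^+\cap\ov X=0$. So $A$ is faithful on $W\cap V_X$, which forces $W=V_X$.

In both cases $\dim W=n$, and $A$ induces on $W$ all transvections with a given axis or centre. As $O_3(H_0)=1$, the action on $W$ is faithful. Since $W$ is indecomposable for $A$, the normal closure of $A$ is irreducible on $W$. Lemma \ref{lm:mcl} gives $H_0\cong\SL(W)$. In particular, $Z$ has no polar neighbour, by Proposition \ref{prp:polar}.

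Suppose that every $\ov X$ lies in $W$. Then the preimage $D$ of $W$ in $Q$ is normalized by $M$ and by every $Q_X$. Theorem \ref{thm:gen} gives $\calF=N_\calF(D)$, contrary to $O_3(\calF)=1$. So some $V_X$ is a complement to $W$. By Lemma \ref{lm:sub}(4) and Gasch\"utz's Theorem, $V=W\oplus W'$ as an $H_0$-module. By Lemma \ref{lm:sub}(2), each $V_X$ equals $W$ or $W'$, and both occur. So the $\ov X$ are exactly the points of $W\cup W'$, and (3) holds.

\emph{Step 3: the imprimitive case.} From now on $V$ is irreducible. It is absolutely irreducible, because the two summands in Lemma \ref{lm:sub}(3) are not Galois conjugate. Let $K$ be a minimal noncentral normal subgroup of $H_0$.

Suppose that $K$ is not homogeneous on $V\otimes k$. Some $A=A_X$ permutes the components nontrivially. Then $f_X\ne0$, and $A$ is transitive on them by Lemma \ref{lm:sub}(3). As $[V,A,A,A,A]=0$, there are three components. Let $A_1$ be the kernel of this action, and take $c\in A\setminus A_1$. The space $[V,A_1]$ is a free $\gen c$-module, and it is cyclic because $[V,A_1](c-1)^2\le\ov X$. Its image in $\ov X^\perp/V_X$ is centralized by $c$ and has dimension $n-2$. So $n=3$, and (1) holds.

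\emph{Step 4: the tensor case.} Suppose that $K$ is homogeneous but not absolutely irreducible. By Clifford theory, $V=V_1\otimes V_2$ and $H_0\le\Sp(V_1)\circ\Omega(V_2)$, where the factors have dimensions $d_1\ge2$ and $d_2\ge3$. Choose $v=v_1\otimes v_2\notin\ov X^\perp$. An orbit of a unipotent group on $V_1$ has length at most $3^{d_1-1}$. An orbit of a unipotent group of isometries of $V_2$ has length at most $3^{d_2-2}$. Since $v$ has a regular $A$-orbit,
\[\tfrac12d_1d_2-1\le d_1+d_2-3.\]
So $d_1=2$, $d_2=n$, and both bounds are attained. Thus $A_2:=A\cap\Omega(V_2)$ has index $3$ in $A$.

Let $u$ span $C_{V_1}(A)$. The submodule $u\otimes V_2$ is not a complement to $V_X$. Otherwise every $a\in A$ would satisfy $\dim[V,a]\le2$, which fails for $a\notin A_2$. So $\ov X=\gen{u\otimes e}$ for some $e\in C_{V_2}(A)$. The length of the orbit of $v_2$ shows that $e$ is singular.

The $(n-1)$-space $v_1\otimes e^\perp$ contains $[v,A_2]$, which has dimension $n-2$ modulo $V_X$. It also contains $v_1\otimes[e^\perp,A_2]\le V_X$. So $\dim[e^\perp,A_2]\le1$, and the unipotent orthogonal group $A_2$ centralizes $e^\perp/\gen e$. By its order, $A_2$ is the unipotent radical of $\Omega(V_2)$ at $\gen e$. This radical contains every $3$-element of $\Omega(V_2)$ that centralizes it, so $A=(A\cap\Sp(V_1))\times A_2$.

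Irreducibility now gives $H_0=\SL_2(3)\circ\Omega(V_2)$. We have $f_X\ne0$, $\ov X=C_V(A)$ and $V_X=[V,A,A]$. So (1) holds if $n=3$, (2) holds if $\Omega(V_2)=\Omega_4^+(3)$, and (3) holds otherwise.

\emph{Step 5.} If $K$ is absolutely irreducible, we apply Lemma \ref{lm:linear}(2). If $K=2^{1+6}_-$, then (2) holds.

Suppose that $K$ is of Lie type in characteristic $3$. By Lemma \ref{lm:sub}(4), $\ov X$ is a highest weight space. Let $P$ be its stabilizer in $K$. Then $A\le O_3(H_X)=O_3(P)$. If $K=\Sp(V)$, then $P$ has no abelian normal $3$-subgroup of order greater than $3$, a contradiction. In the other cases $|O_3(P)|=3^{n-1}$, so $A=O_3(P)$. Then $C_V(A)=\ov X$ by \cite{smith}, so $[V,A]=\ov X^\perp$. As $A$ has rank $n-1$, it follows that $[V,A,A]=V_X$.

Suppose finally that $K$ is $\U_5(2)$ or $2.\Suz$. A Sylow $3$-subgroup has a unique elementary abelian subgroup of rank $n-1$, and the normalizer of this subgroup acts irreducibly on it. So $A$ is determined up to conjugacy. By \cite[Theorem A]{che04}, a quadratic subgroup of $K$ has order at most $3$. Hence $f_X\ne0$ and $\ov X=[V,A,A,A]$. Then $N_K(A)$ is irreducible on $V_X/\ov X$, and so $V_X=[V,A,A]$. In all these cases $H_0=K$, and (3) holds.
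\end{proof}

\section{Identification of the Fusion Systems}\label{sec:id}

In the next three lemmas, $\calF'$ is a second fusion system satisfying our hypotheses. The objects attached to it carry primes.

\begin{lemma}\label{lm:rigid}
Let $X$ and $X'$ be collinear with $Z$ and $Z'$. Every isomorphism $A_X\to A'_{X'}$ carrying $f_X$ to $f'_{X'}$ is induced by an isometry $V\to V'$ that carries $(\ov X,V_X,t)$ to $(\ov{X'},V'_{X'},t')$. This isometry is unique up to sign.
\end{lemma}
\begin{proof}
Fix a basis $(a_i)$ of $A_X$ and set $\xi_i:=\xi_{a_i}$. For $v\in V^+\setminus\ov X^\perp$ and $w\in V^+\cap V_X$, we have
\[((v+w)\xi_i,v+w)=(v\xi_i,v)+2(v\xi_i,w).\]
So, up to sign, there is exactly one such $v$ with $(v\xi_i,v)=0$ for all $i$.

Let $e\in\ov X$ and $w_j\in V^+\cap V_X$ satisfy $(e,v)=1$ and $(v\xi_i,w_j)=\delta_{ij}$. Then $e,v\xi_i$ and $v,w_j$ are dual bases of $V^-$ and $V^+$. We have
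\[e\xi_i=0,\qquad w_j\xi_i=\delta_{ij}e,\qquad v\xi_i\xi_j=-\sum_lf_X(a_i,a_j,a_l)\,w_l.\]
So the matrices of the $a_i$ in this basis depend only on $f_X$.
\end{proof}

\begin{lemma}\label{lm:ext}
Let $X$ and $X'$ be collinear with $Z$ and $Z'$. Identify $V$ with $V'$ by an isometry, and suppose that $(\ov X,V_X,A_X,t)$ is the same for both systems. Let $A_X\gen t\le H_1\le H\cap H'$, and suppose that a Sylow $3$-subgroup of $H_1$ fixes $\ov X$. Then the preimages $M_1\le M$ and $M_1'\le M'$ of $H_1$ are equivalent extensions of $Q$ by $H_1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:line}(5), we may identify $Q$ with $Q'$, and $X$ with $X'$. Then $M_1/Z=M_1'/Z$ in $\Aut(Q)$. Conjugating by $O_1$, we may assume that $t$ and $t'$ agree on $Q$. Since $t$ centralizes $H_X/A_X$, we may also assume that $H_1=T\gen t$ for some $3$-group $T\le H_X$ containing $A_X$.

Let $J$ be the centralizer of $t$ in $N_{M_1}(X)$. Then $M_1=QO_2J$. Since $J\cap Z=1$, we may identify $J$ and $J'$ with their common image in $\Aut(Q)$. As $O_2=C_O(D/X)$, we also have $O_2/Z=O_2'/Z$. If $qbj=1$ with $q\in Q$, $b\in O_2$ and $j\in J$, then $b,j\in D$. So it suffices to find a $J$-equivariant isomorphism $O_2\to O_2'$ that is the identity on $D$ and on $O_2/Z$.

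Set $D^+:=C_D(t)$. The group $O_2$ is the fibre product of $O_2/Z$ and $O_2/D^+X$ over $A_X$. Choose $y\in Q$ and $u\in Q_X$ with $[x,y]=z$ and $[z,u]=x^{-1}$. By Lemma \ref{lm:line}(3), the coset $yuyO$ contains an element $g$ centralizing $t$. Conjugation by $g$ swaps $Z$ and $X$, and gives an isomorphism
\[\theta\colon O_2/D^+X\longrightarrow O_1/D^+Z.\]
It takes $z$ to $x^{-1}$, and induces $b\mapsto[b,y]$ on $O_2/D$.

We have $J=C_J(Y)\gen t$, so $[J,g]\le C_O(t)=D^+$. Hence $\theta$ is $J$-equivariant. The same construction in $\calF'$, with the same $y$, gives $\theta'$. Now $\theta\theta'^{-1}$ is a $J$-equivariant isomorphism $O_2/D^+X\to O_2'/D^+X$, and it is the identity on $Z$ and on $A_X$. It induces the required isomorphism of fibre products.
\end{proof}

Suppose next that $M=M'$, and that $X$ is a neighbour of $Z$ of the same kind in both systems. Let $Y$ be as in Lemma \ref{lm:line} or \ref{lm:polar}. Assume that $Y=Y'\nrm S$, that $O_2=O_2'$, and that $Q_X$ and $Q_X'$ induce the same group on $Y$. Set $C:=C_M(Y)$. Let $\Gamma$ and $\Gamma'$ be the images of $\gen{N_M(Y),Q_X}$ and $\gen{N_M(Y),Q_X'}$ in $\Aut(C)$. We identify $\Hom(C/Y,Y)$ with the group of automorphisms of $C$ that centralize $Y$ and $C/Y$. The next lemma plays the role that \cite[Proposition 2.11]{oli} has in \cite{g1}.

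\begin{lemma}\label{lm:amalgam}
For each $u\in Q_X$, there is a unique $\delta_u\in\Hom(C/O_2Y,Y)$ such that $c_u\delta_u$ is induced by an element of $Q_X'$. Suppose that a $\Gamma$-invariant subgroup $\Theta\le\Hom(C/Y,Y)$ contains every $\delta_u$. Then $\Gamma'=\Gamma^\theta$ for some $\theta\in\Theta$ whose image in $\Out(C)$ is centralized by $N_M(Y)$.
\end{lemma}
\begin{proof}
Choose $u'\in Q_X'$ acting on $Y$ as $u$ does. Both elements centralize $O_2/X$, and they agree on $Z(O_2)\le Y$. So, multiplying $u'$ by an element of $O_2$, we may assume that they agree on $O_2Y$. This determines $u'$ modulo $Z(O_2)\le Z(C)$. The automorphism $\delta_u:=c_u^{-1}c_{u'}$ centralizes $O_2Y$ and $C/O_2$. Hence $[C,\delta_u]\le Z(O_2)\le Y$.

It follows that $\Gamma\Theta=\Gamma'\Theta$. An element of $\Gamma$ or $\Gamma'$ that centralizes $Y$ is inner. So, in $\Out(C)$, both groups are complements to the image of $\Theta$. The cocycle comparing them vanishes on the image of $N_M(Y)$, which has index prime to $3$ because $S\le N_M(Y)$. It is therefore the coboundary of an element fixed by $N_M(Y)$.
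\end{proof}

We need two facts about the groups $G_0$ in Table \ref{tbl}. First, the normalizer of $Z$ in $\Aut(G_0)$ induces the whole of $N_{\GSp(V)}(H_0)$ on $V$, as one sees by comparing orders. The index of $H_0$ in this group is prime to $3$, except for ${}^3\mathrm D_4(3)$.

Second, let $G_0$ be of Lie type and $G_0\le G\le\Aut(G_0)$. Then $\calF_S(G)$ is generated by the fusion in $N_G(Z)$ and by the automizers of the subgroups $C_S(Y)$. Here $Y$ is the normal closure of $Z$ in a minimal parabolic subgroup that does not normalize $Z$. It is the subgroup of Lemma \ref{lm:polar} in the first two rows, and that of Lemma \ref{lm:line} in the others. This follows from Alperin--Goldschmidt and the Borel--Tits Theorem \cite[Section 3.1]{gls3}. If $3$ divides $|G:G_0|$, then $G_0$ has Lie rank $2$, and one applies the latter theorem to $E\cap G_0$ for each essential subgroup $E$.

\begin{theorem}\label{thm:col}
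If $Z$ has a collinear neighbour, then the conclusion of Theorem \ref{thm:main} holds.
\end{theorem}
\begin{proof}
We go through the cases of Proposition \ref{prp:col}. By Lemma \ref{lm:sub}(4), we may choose $X$ so that $S$ fixes $\ov X$. Then $S/Q=A_XT_0$, where $T_0:=C_{S/Q}(t)$. By Lemma \ref{lm:rigid}, $T_0$ embeds in $\Aut(f_X)$.

In case (1), $A_X$ has rank $2$. Since $f_X(a,a,a)=0$, we have $f_X(a,a,b)=\ell(a)\det(a,b)$ for a nonzero linear form $\ell$. So $f_X$ is unique up to equivalence, and $|\Aut(f_X)|_3=3$.

In case (2), the normalizer of $2^{1+6}_-$ has Sylow $3$-subgroup $3\wr3$. So $A_X$ is conjugate to a Sylow $3$-subgroup of $\SL_2(3)\circ\SL_2(3)\circ\SL_2(3)$. In suitable coordinates, $f_X(a,b,c)=\sum_\pi a_{1\pi}b_{2\pi}c_{3\pi}$, summed over the permutations of $\{1,2,3\}$. The coordinate axes consist of the elements with $f_X(a,a,\cdot)=0$, so again $|\Aut(f_X)|_3=3$.

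Let $\calF'$ be the fusion system of $\TE:3$ in case (1), and of $\Fi_{23}$ in case (2). These groups contain $\O_7(3)$ and $\O_8^+(3)$ respectively, with Sylow subgroup $Q'O_2'$. Moreover, $f'_{X'}$ is equivalent to $f_X$, and $|T_0'|=3$. By Lemma \ref{lm:rigid} and Sylow's Theorem, we may apply Lemma \ref{lm:ext} with $H_1=(S/Q)\gen t$. So $S$ is a Sylow $3$-subgroup of $\O_7(3)$, $\TE:3$, $\O_8^+(3)$ or $\Fi_{23}$, and Theorem \ref{thm:gautam} applies.

In case (3), let $G_0$ be given by Table \ref{tbl}, and first take $\calF'$ to be the fusion system of $\Aut(G_0)$. We may identify $V$ with $V'$ so that $H_0=H_0'$. Then $H\le H'$, and the two systems have the same triples $(\ov X,V_X,A_X)$. For each $X$, the involutions $t$ and $t'$ agree on the factors of the flag. So $tt'$ is a $3$-element, and they are conjugate in $H'_X$. Hence $t\in t'A_X$, and we may take $t=t'$. By Lemma \ref{lm:ext}, $M$ embeds in $M'$. If $G_0$ is sporadic, this determines $S$, and Theorem \ref{thm:gautam} applies.

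Let $G_0$ be of Lie type. The group $N_{G_0}(Z)/Q$ is generated by $H_0$ and the elements $h_\alpha(-1)$, where $\alpha$ runs over the simple roots not orthogonal to the highest root. These elements are among the involutions $t'$, so $N_{G_0}(Z)\le M$. Set $G:=G_0M$, so that $N_G(Z)=M$, and now take $\calF':=\calF_S(G)$.

For each collinear $X$ with $Y=ZX\nrm S$, Lemma \ref{lm:amalgam} applies. Let $\Theta$ be the centralizer of $t$ in $\Hom(C/Y,Y)$. By Lemma \ref{lm:line}(3), restriction identifies $\Theta$ with $\Hom(O/[O,C]D,Y)$, and $\Theta$ is $\Gamma$-invariant. It contains each $\delta_u$, since $\delta_u$ is unique and depends only on the $t$-invariant coset $uO_2$.

Both $O_1/D$ and $O_2/D$ are isomorphic to $A_X$ as $C$-modules. If $G_0$ is not orthogonal, then $A_X$ is a nontrivial irreducible module for the centralizer of $\ov X$ in $H_0$. So $\Theta=1$ and $\Gamma=\Gamma'$.

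If $G_0$ is orthogonal, there is only one $Y$. Here $[A_X,C]$ contains $A_X\cap\Omega_n^\epsilon(3)$, of index $3$ in $A_X$. If $\Theta\ne1$, then $O/[O,C]D$ is a natural module for $L$, and $\Theta\cong\End(Y)$. The module $D/Y$ is dual to $A_X$, so it has nonzero $C$-fixed points. These induce inner automorphisms in $\Theta$ that are centralized by $L$, namely the scalars. So the image of $\Theta$ in $\Out(C)$ is a quotient of the irreducible module $\End(Y)/\GF(3)$. Its $Q$-fixed points are represented by homomorphisms $O/O_1\to Z$.

Thus we may take the element $\theta$ of Lemma \ref{lm:amalgam} to be given by an $N_M(Y)$-equivariant homomorphism $A_X/[A_X,C]\to Z$. This is the restriction of a homomorphism $H_0\to Z$, which is $H$-equivariant because $H=H_0H_X$. As $|H:H_0|$ is prime to $3$, it extends to a cocycle $H\to Z$. This cocycle defines an automorphism of $M$ that centralizes $Q$ and $M/Z$, and that induces $\theta$ on $C$. Using it to change the embedding of $M$ in $G$, we again obtain $\Gamma=\Gamma'$.

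In all cases it follows that $\calF_S(G)\subseteq\calF$. The collinear neighbours of $Z$ are the same in both systems. By Proposition \ref{prp:polar}, there are no polar neighbours. Theorem \ref{thm:gen} now gives $\calF=\calF_S(G)$.
\end{proof}

\begin{theorem}\label{thm:polar}
If $Z$ has no collinear neighbour, then $\calF$ is realized by an almost simple group with socle $\mathrm S_{2n+2}(3)$ or $\U_{n+2}(3)$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:gen}, $Z$ has a polar neighbour $X$. Let $H_0$ be as in Proposition \ref{prp:polar}, and let $G_0$ be given by Table \ref{tbl}. If $d=1$, then $N_{G_0}(Z)/Q=H_0\le H$.

Let $d=2$, and let $\mu$ generate $\GF(9)^\times$. By Lemma \ref{lm:polar}(3), some $h\in L\cap M$ acts as $\mu$ on $\widehat O_1$ and as $\mu^{-1}$ on $\widehat O_2$. The map $q\mapsto\sigma_q$ is linear over $\End_{H_0}(V)$, so the two field structures on $\widehat O_1=\ov D^\perp/\ov D$ agree. Hence $h$ is $\GF(9)$-linear on $V$. It acts as $\mu^2$ on $V/\ov D^\perp$, and multiplies the form by $\mu^4=-1$. So it acts as $\mu^{-2}$ on $\ov D$, and has determinant $\mu^{n-2}$. These data determine the coset $H_0h$. The same coset generates the Levi subgroup of $N_{G_0}(Z)$ modulo $H_0$. So again $N_{G_0}(Z)/Q\le H$.

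We claim that $H^2(H,Z)=0$. The group $H_0$ is perfect and of index prime to $3$ in $H$. Its multiplier has order prime to $3$ unless $H_0=\SU_4(3)$. In that case $h^2$ centralizes $Z$ and has determinant $-1$. It therefore induces the central involution of $\Out(\U_4(3))$, which inverts the $3$-part of the multiplier \cite[Table 6.3.1]{gls3}. This proves the claim. So we may identify $M$ with $N_G(Z)$ for some $G_0\le G\le\Aut(G_0)$. Set $\calF':=\calF_S(G)$. The only $G$-conjugate of $Z$ in $Q$ is $Z$, so $Z$ also has a polar neighbour in $\calF'$.

We now recover the data of a polar neighbour from $M$ alone. Conjugating in $M$, we may assume that $\ov D$ is the isotropic point fixed by $S$. This determines $B$, and hence the subgroups $O=C_{QO_2}(ZD)$ and $Y=Z(O)\nrm S$.

Let $Y_1$ be a hyperplane of $Y$ not containing $Z$. After conjugating by $Q$, we may assume that $D\le Y_1$. The commutator form on $O/Y$ with values in $Y/Y_1$ is then the orthogonal sum of $\omega_1z$ and $\omega_2x$. It is degenerate if and only if $Y_1=XD$. So $XD$ is determined up to $Q$-conjugacy. Given $XD$, the radical of this form is $O_2Y/Y$, and $X=[O_2Y,O_2Y]$. Finally, $O_2=[O_2Y,C]$ by Lemma \ref{lm:polar}(1) and (3).

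Thus the polar neighbours of $Z$ are $M$-conjugate and are the same in $\calF$ and $\calF'$. By Lemma \ref{lm:polar}(2), we may apply Lemma \ref{lm:amalgam}, and we take $\Theta:=\Hom(C/Y,Y)=\Hom(C/O,Y)$. If $d=1$, then $C/O\cong\Sp_{2n-2}(3)$ is perfect, so $\Theta=1$. If $d=2$, then $L$ centralizes $C/O$. So every quotient of the $L$-module $\Theta$ is a direct sum of copies of $Y$. As $h$ inverts $C_Y(Q)=Z$, the group $N_M(Y)$ has no nonzero fixed point on such a quotient.

Hence $\Gamma=\Gamma'$ in both cases, and $\calF_S(G)\subseteq\calF$. Equality holds by Theorem \ref{thm:gen}.
\end{proof}

Theorems \ref{thm:col} and \ref{thm:polar} together prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
By Theorem \ref{thm:main}, we have $n\le2$. Suppose that $|S|>3^7$. Then $n=2$, and $H$ is a subgroup of $\GSp_4(3)$ with $O_3(H)=1$ and $|H|_3\ge27$. The list of maximal subgroups of $\Sp_4(3)$ in \cite{atlas} shows that $\Sp_4(3)\le H$. So $Q$ has exponent $3$. Since $H^2(\Sp_4(3),Z)=0$, the group $S$ is a Sylow $3$-subgroup of $\Sp_6(3)$. By \cite[Theorem A]{vb}, every corefree saturated fusion system on this group is that of $\mathrm{Co}_1$, $\Sp_6(3)$ or $\Aut(\Sp_6(3))$. So $\calF$ is not exotic.
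\end{proof}

\end{document}
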